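\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\Av}{Av}
\newenvironment{st}[2]{\subsubsection{}\label{#2}{\bf #1.}\ \itshape}{\par\smallskip}
\begin{document}
\title[Tangent Lie algebras and characteristic classes]{Tangent Lie algebras and characteristic classes of simply connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Hinich \cite[8.5.3]{H} attaches to a homotopy algebra $A$ its tangent Lie algebra $T_A$, the dg Lie algebra of derivations of a cofibrant resolution. Suppose $A$ is the algebra of rational differential forms on a finite simply connected complex $X$. Then the positive truncation of $T_A$ is a Lie model of $B\aut_1X$, the classifying space of the monoid of self-maps homotopic to the identity. The Chevalley--Eilenberg cohomology of this model is thus the ring of rational characteristic classes of fibrations with fibre $X$ over simply connected bases.

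Can this ring be finite dimensional? This is a case of Schlessinger's question \cite[\S39]{FHT} of which rational homotopy types have the form $B\aut_1X$. Finiteness of $X$ matters here, since $B\aut_1\mathbb{CP}^\infty$ is rationally $S^3$.

\subsection{}
We show that for a closed manifold the answer is always negative. No formality, coformality or weight decomposition is assumed.

\begin{st}{Theorem}{intro}
Let $X$ be a finite simply connected complex which is not rationally contractible, and let $B=B\aut_1X$. Suppose that one of the following holds:

(a) $H^*(X;\Q)$ satisfies Poincar\'e duality, e.g.\ $X$ is a closed manifold;

(b) the homotopy Lie algebra of $X$ has depth at least two, e.g.\ $X$ is a product of two rationally nontrivial complexes;

(c) $X$ is a wedge of two rationally nontrivial complexes.

\noindent Then $H^*(B;\Q)$ is infinite dimensional. More precisely, either $B$ has infinite rational Lusternik--Schnirelmann category, or
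\begin{equation}\label{growth}
\limsup_n\,(\dim H^n(B;\Q))^{1/n}\ \ge\ \limsup_n\,(\dim\pi_n(X)\otimes\Q)^{1/n}\ >\ 1 .
\end{equation}
\end{st}

Cases (a) and (b) follow from Theorem~\ref{main}. That theorem covers all finite simply connected complexes outside one class of spaces of depth one, which we call exceptional.

Two problems are left open. We do not treat exceptional spaces other than wedges, and we do not prove that the category of $B$ is always infinite.

\subsection{}
Here is the plan of the proof. Suppose $X$ has infinite dimensional rational homotopy, and let $\rho<1$ be the radius of convergence of the series $V(z)=\sum\dim(\pi_nX\otimes\Q)z^n$. Let $T(z)$ be the Hilbert series of the positive degree homology of the tangent Lie algebra.

In Section~\ref{est} we see that $V(z)$ grows at most logarithmically as $z\to\rho$. We also see that the analogous series of any space with slowly growing cohomology grows at least logarithmically at its own radius of convergence. In Section~\ref{rad} we prove that $T(z)$ has radius exactly $\rho$. So if (\ref{growth}) fails, $T(z)$ is at least a positive multiple of $V(z)$ near $\rho$.

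The main step is in Sections~\ref{fin} and~\ref{pf}. If $B$ has finite category, the derivations with decomposable values die in high degrees. This forces the Andr\'e--Quillen cohomology with coefficients in {\em every} perfect module to split, in high degrees, into copies of the tangent homology. Applying this to finite pieces of the resolution of $\Q$, we get $T(z)=o(V(z))$.

Wedges are handled directly in Section~\ref{wedge}.

\subsection{}
The problem goes back to Gatsinzi \cite{G1,G2}, who proved that $B\aut_1X$ has infinite category for several classes of spaces. Lupton and Smith \cite{LS1,LS2} showed that $S^4$ and $\mathbb{CP}^n$, $n\le4$, are not of the form $B\aut_1X$ for $X$ with finite dimensional rational homotopy. For free loop spaces, infinite category is a theorem of F\'elix, Thomas and Vigu\'e-Poirrier \cite{FTV}.

Several of our tools are borrowed. Lemma~\ref{upper} uses the counting argument of F\'elix and Halperin \cite{FH}; see \cite{FHT09} for the growth of homotopy ranks. Lemma~\ref{lower} is a quantitative form of the known divergence of loop space series at their radius of convergence (Anick \cite{A}). The proof of Proposition~\ref{radius} adapts Lyle's iterated averaging of length functions \cite[\S3]{Ly} to a dual situation, with error terms. A related growth theorem for free loop spaces appears in \cite{FL}.

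\subsection{Notations}
The ground field is $\Q$, and $\cat$ means rational category. Spaces are simply connected and have rational homology of finite type. Modules are dg modules with $M[n]^i=M^{i+n}$. For power series, $P\ll Q$ means inequality of all coefficients.

\section{Minimal algebras and their modules}

\subsection{Results we use}\label{facts}
Let $Y$ be a space with minimal model $(\La W,d)$ and homotopy Lie algebra $L_Y=\pi_*(\Omega Y)\otimes\Q$. The following facts can be found in \cite[\S\S28, 29, 33, 36]{FHT}.

(R1) If $Y'\to Y$ is injective on rational homotopy groups, then $\cat Y'\le\cat Y$. This applies to the connected covers of $Y$.

(R2) If $\dim H^*(Y)<\infty$, then $\cat Y<\infty$. If $\cat Y\le e$, then every cocycle in $\La^{>e}W$ is a coboundary.

(R3) If $\cat Y<\infty$, then every solvable ideal of $L_Y$ is finite dimensional \cite{FHJLT}.

(R4) If $\cat Y<\infty$ and $\dim W=\infty$, then $\sum\dim W^nz^n$ has radius of convergence less than $1$.

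\subsection{Minimal modules}\label{minimal}
Put $\La=(\La W,d)$ and $\fm=\La^{+}W$. Call a $\La$-module $Z$ {\em minimal} if it is free on a bounded below graded space of finite type and $dZ\subseteq\fm Z$. Call it {\em finite} if it has finitely many generators. Since $\fm$ lives in degrees $\ge2$, the generators of degree $\le m$ span a submodule $Z_{\le m}$. So minimal modules are semi-free. Finite minimal modules are closed under tensor products and under $\Hom_\La(-,\La)$.

Let $K\to\Q$ be the acyclic closure of $\La$. It is a commutative $\La$-algebra and a minimal resolution of $\Q$. It has $u_i=\dim H_i(\Omega Y)$ generators in degree $i$. Put $U(z)=\sum u_iz^i$.

Let $\beta_j(Z)$ be the number of generators of $Z$ in degree $j$. Filtering $K$ by the degrees of its generators gives, for minimal $Z$,
\begin{equation}\label{betti}
\beta_j(Z)=\dim H^j(K\otimes_\La Z)\le\sum_iu_{j-i}\dim H^i(Z).
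\end{equation}

\subsection{Derivations}\label{der}
From now on $X$ is a finite complex which is not rationally contractible, and $B=B\aut_1X$. Except in the proofs in Section~\ref{est}, $\La=(\La V,d)$ is the minimal model of $X$. Put
\[
v_n=\dim V^n,\qquad h_n=\dim H^n(X),\qquad L=L_X,
\]
and let $N$ be the largest integer with $h_N\ne0$. The sum $J$ of $\La^{>N}$ and a complement to the cocycles in $\La^N$ is an acyclic ideal.

The module of differentials $\Omega=\La\otimes V$ is minimal; compare \cite[7.3.3]{H}. For a $\La$-module $M$ put
\[
\Phi_n(M)=H_n\Der(\La,M)=H^{-n}\Hom_\La(\Omega,M).
\]
This functor preserves quasi-isomorphisms and has the usual long exact sequences. One has $\Phi_n(\Q)=(V^n)^*$. A module with finite dimensional cohomology is an iterated extension of shifts of $\Q$, by its Postnikov filtration. For such a module, therefore,
\begin{equation}\label{phibound}
\dim\Phi_n(M)\le\sum_j\dim H^j(M)\,v_{n+j}.
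\end{equation}

Write $T_n=\Phi_n(\La)$, $t_n=\dim T_n$ and $T(z)=\sum_{n\ge1}t_nz^n$. We use the classical isomorphism of graded Lie algebras
\[
\pi_*(\Omega B)\otimes\Q\cong T_{\ge1}
\]
\cite{Su,Ta,Be}. By (\ref{phibound}), $B$ has rational finite type.

\subsection{The main theorem}
Put $E=\Ext_\La(\Q,\La)=H\Hom_\La(K,\La)$. Let $F^2E\subseteq E$ consist of the classes represented by maps $K\to\fm^2$.

Call $X$ {\em exceptional} if $\dim E=\infty$ and $F^2E=0$.

\begin{st}{Theorem}{main}
If $X$ is not exceptional, then either $\cat B=\infty$ or (\ref{growth}) holds. In particular, $H^*(B)$ is infinite dimensional.
\end{st}

The proof will be given in Section~\ref{pf}. The last assertion follows from the first by (R2).

\subsubsection{Deduction of Theorem~\ref{intro}(a),(b)}
In case (a) the module $\La$ is quasi-isomorphic to a shift of its linear dual. Hence $E$ is a shift of $\Tor^\La(\Q,\La)^*=\Q$, and $X$ is not exceptional.

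The hypothesis of (b) means that $\Ext^j_{UL}(\Q,UL)=0$ for $j=0,1$. Filter $\Hom_\La(K,\La)$ by word length in $V$. Its differential $D$ raises word length. The part $D_1$ which raises it by exactly one is the Chevalley--Eilenberg differential of $C^*(L;UL)$; see \cite[\S\S31, 35]{FHT}.

Let $\varphi$ be a cocycle. Its component of length $0$ is a $D_1$-cocycle, so it vanishes. Its component of length $1$ is then a $D_1$-cocycle, so it equals $D_1\psi$ for some $\psi$ of length $0$. Now $\varphi-D\psi$ takes values in $\fm^2$. Thus $F^2E=E$, and $X$ is not exceptional.

Products satisfy (b), because depth is positive for each factor and is additive on direct products \cite[\S36]{FHT}.

\subsubsection{The elliptic case}\label{elliptic}
Suppose $\dim V<\infty$, and let $q$ be the top degree of $V$. The $(q-1)$-connected cover of $X$ is rationally a product of copies of $K(\Q,q)$, so $q$ is odd by (R1).

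Now $T_n=0$ for $n>q$, and $T_q=(V^q)^*\ne0$. So the $q$-connected cover of $B$ is rationally a nontrivial product of copies of $K(\Q,q+1)$. Since $q+1$ is even, this cover has infinite category, and $\cat B=\infty$.

Until the end of Section~\ref{pf} we assume $\dim V=\infty$. Let $\rho$ be the radius of convergence of $V(z)=\sum v_nz^n$. Then $\rho<1$ by (R4). Also $\rho>0$, since the cobar construction gives $U(z)\ll(1-\sum_{j\ge2}h_jz^{j-1})^{-1}$.

\section{Two estimates for homotopy groups}\label{est}

\subsection{An upper bound}

\begin{st}{Lemma}{upper}
The sums $\sum_{k\le n\le2k-2}v_n\rho^n$ are bounded independently of $k\geq 2$. Consequently
\[
V(z)=O\Big(\log\frac1{\rho-z}\Big)\ \text{ as }z\nearrow\rho,\qquad
\liminf_n\ \rho^n(v_n+\dots+v_{n+N})=0.
\]
\end{st}

\begin{proof}
Let $e=\cat X$ and fix $0<z<\rho$. Put
\[
a_k=\sum_{k\le n\le2k-2}v_nz^n,\qquad b_k=\sum_{k\le n\le2(e+1)k}v_nz^n,\qquad a=\sup_ka_k<\infty.
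\]
The range of summation in $b_k$ is covered by $M$ intervals of the form $[k',2k'-2]$, where $M$ depends only on $e$. So $b_k\le Ma$.

The quotient $(\La V^{\ge k},\bar d)$ is the model of a connected cover of $X$. For degree reasons $\bar d$ vanishes on $V^{[k,2k-2]}$. By (R1) and (R2), every $y\in\La^{e+1}V^{[k,2k-2]}$ equals $\bar dx(y)$ for some $x(y)$, which we choose linearly in $y$.

Since $\bar d$ raises word length, the component of $x(y)$ of length $\le e$ vanishes only if $y=0$. We obtain an injection of degree $-1$
\[
\La^{e+1}V^{[k,2k-2]}\longrightarrow\La^{\le e}V^{[k,\,2(e+1)k]}.
\]
Compare the Hilbert series at $z$, counting only squarefree monomials on the left. If $a_k\ge e$ we get
\[
(a_k-e)^{e+1}/(e+1)!\le(1+b_k)^e\le(1+Ma)^e.
\]
Hence $a$ is bounded by a constant depending only on $e$. Letting $z$ tend to $\rho$ proves the first assertion.

Take $k=2^j+1$. Then $V(z)\le c\sum_j(z/\rho)^{2^j}$ for some constant $c$, which gives the logarithmic bound. The last assertion holds because the number of disjoint intervals of length $N$ in $[k,2k-2]$ tends to infinity with $k$.
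\end{proof}

\subsection{A lower bound}

\begin{st}{Lemma}{lower}
Let $Y$ be a space with minimal model $(\La W,d)$. Suppose that $W(z)=\sum\dim W^nz^n$ has radius of convergence $\sigma\in(0,1)$, and that $\sum\dim H^n(Y)z^n$ has a larger radius of convergence. Then the loop space series of $Y$ has radius $\sigma$ and diverges at $\sigma$, and
\[
\liminf_{z\nearrow\sigma}\ W(z)\Big/\log\frac1{\sigma-z}\ >0.
\]
\end{st}

\begin{proof}
In this proof $K$, $u_i$ and $U(z)$ refer to $Y$, and $y_a=\dim H^a(Y)$. The Poincar\'e--Birkhoff--Witt product formula gives $U(z)\gg W(z)/z$. Since $W(\sigma^2)<\infty$, it also gives
\begin{equation}\label{pbw}
\log U(z)\le W(z)/z+O(1)\qquad(0<z<\sigma).
\end{equation}
So $U(z)$ has radius $\sigma$.

The minimal module $K/K_{\le m}$ lives in degrees $>m$, and $H^j(K/K_{\le m})=H^{j+1}(K_{\le m})$ for $j>m$. The Hilbert series of its cohomology is therefore dominated by
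\[
b_m(z)=\sum_{i\le m}\ \sum_{a\ge m+2-i}u_i\,y_a\,z^{i+a-1}.
\]
By (\ref{betti}), $U(z)\ll\sum_{i\le m}u_iz^i+b_m(z)U(z)$. As $b_m(0)=0$, this gives
\[
U(z)\ll(1-b_m(z))^{-1}\sum_{i\le m}u_iz^i.
\]
The series $b_m$ converges beyond $\sigma$. If $b_m(\sigma)<1$, then $U(z)$ would converge beyond $\sigma$ as well. Hence $b_m(\sigma)\ge1$ for every $m\ge0$.

Multiply by $(z/\sigma)^m$ and sum over $m$. A given pair $(i,a)$ occurs for fewer than $a$ values of $m$, all of them $\ge i$. So
\[
\frac1{1-z/\sigma}\le U(z)\sum_a a\,y_a\,\sigma^{a-1},
\]
and the last sum is finite. Together with (\ref{pbw}) this proves the lemma.
\end{proof}

\subsection{}\label{sm}
Apply Lemma~\ref{lower} to $X$. It shows that $V(\rho)=\infty$, and that the sums
\[
S_m=\sum_{i\le m}u_i\rho^i
\]
tend to infinity. They grow subexponentially, because $S_m\le x^{-m}U(\rho x)$ for every $0<x<1$.

\section{Growth of the tangent Lie algebra}\label{rad}

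\subsection{}
This section proves the following statement. The argument is modelled on \cite[\S3]{Ly}.

\begin{st}{Proposition}{radius}
The radius of convergence of $T(z)$ equals $\rho$.
\end{st}

By (\ref{phibound}) the radius is at least $\rho$. We assume until the end of the section that it is larger, and derive a contradiction in~\ref{contra}.

\subsection{Averages}
Call a sequence $(a_n)$ {\em admissible} if $|a_n|\le c\sum_{|j|\le c}v_{n+j}$ for some $c$ and all large $n$. Fix a sequence $z_\nu\nearrow\rho$ and a free ultrafilter on the set of indices $\nu$. For admissible $(a_n)$ define
\[
\Av_n a_n=\lim_\nu\ \frac{\sum_n a_nz_\nu^n}{V(z_\nu)} .
\]
This is a positive linear functional. Since $V(\rho)=\infty$, it satisfies
\[
\Av_n v_n=1,\qquad \Av_n a_{n-1}=\rho\Av_n a_n,
\]
and it vanishes whenever $\sum|a_n|\rho^n<\infty$.

\subsection{Length functions}
Put $P_n=\Hom_\La(\Omega_{\le n},\La)$. There are exact sequences
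\begin{equation}\label{Pn}
0\to\La[n]^{\oplus v_n}\to P_n\to P_{n-1}\to0.
\end{equation}
The finite minimal module $Y_n=P_n[-n]$ has $v_{n-j}$ generators in each degree $j\ge0$, and none in negative degrees.

For a finite minimal module $Z$ define inductively
\[
f^0_i(Z)=\dim H^i(Z),\qquad f^{r+1}_i(Z)=\Av_n f^r_i(Y_n\otimes_\La Z).
\]
These functions are nonnegative and additive on direct sums. They satisfy $f^r_i(Z[1])=f^r_{i+1}(Z)$, and $f^r_i(\La)=0$ for $i<0$. For an exact sequence $0\to Z'\to Z\to Z''\to0$ of finite minimal modules one has
\begin{equation}\label{length}
-f^r_{i+1}(Z')\le f^r_i(Z)-f^r_i(Z'')\le f^r_i(Z').
\end{equation}
All this is clear for $r=0$ and is preserved by averaging.

The averages exist. Indeed, (\ref{length}) gives
\[
f^r_i(Y_n\otimes Z)\le\sum_{j\ge0}v_{n-j}f^r_{i-j}(Z),
\]
and this is a finite sum. Taking $Z=\La$ and averaging, we get $f^{r+1}_i(\La)\le\sum_{j=0}^i\rho^jf^r_{i-j}(\La)$. Hence, for fixed $i\ge0$,
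\begin{equation}\label{poly}
f^r_i(\La)=O(r^i)\qquad(r\to\infty).
\end{equation}

\begin{st}{Lemma}{vanish}
For every $r$ one has $f^r_i(\La)=0$ for $i>N$.
\end{st}

\begin{proof}
Denote the assertion for a given $r$ by $(\mathrm I_r)$, and suppose that it holds. By (\ref{Pn}) and (\ref{length}), the number $f^r_{-n}(P_m)$ does not depend on $m\ge n+N$. Call it $g^r(n)$. The same formulas give a constant $c_r$ with
\begin{equation}\label{gbound}
g^r(n)\le c_r(v_n+\dots+v_{n+N}).
\end{equation}
Let $(\mathrm{II}_r)$ be the statement that $\sum_{n\ge0}g^r(n)z^n$ converges for some $z>\rho$. We prove $(\mathrm I_r)$ and $(\mathrm{II}_r)$ together by induction.

$(\mathrm I_0)$ is the definition of $N$. Replacing $\La$ by $\La/J$ shows that $\Hom_\La(\Omega/\Omega_{\le m},\La)$ has no cohomology in degrees $\ge N-m$. So $g^0(n)=t_n$, and $(\mathrm{II}_0)$ is our standing assumption.

Assume $(\mathrm I_r)$ and $(\mathrm{II}_r)$. For $i>N$ we have
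\[
f^r_i(Y_n)=f^r_{i-n}(P_n)=g^r(n-i).
\]
This sequence has average zero by $(\mathrm{II}_r)$. So $(\mathrm I_{r+1})$ holds.

Now fix $n$ and $m\ge n+N+1$. By definition and by the shift property of averages,
\[
g^{r+1}(n)=\Av_pf^r_{-n-p}(P_p\otimes P_m),\qquad
\rho\,g^{r+1}(n+1)=\Av_pf^r_{-n-p}(P_{p-1}\otimes P_m).
\]
Tensor (\ref{Pn}) with $P_m$ and apply (\ref{length}). The two sequences being averaged differ by at most $v_p(g^r(n)+g^r(n-1))$. So $\gamma(n)=\rho^ng^{r+1}(n)$ satisfies
\[
|\gamma(n)-\gamma(n+1)|\le\rho^n\big(g^r(n)+g^r(n-1)\big).
\]
By (\ref{gbound}) for $r+1$ and Lemma~\ref{upper}, $\liminf\gamma(n)=0$. Therefore
\[
\gamma(n)\le\sum_{j\ge n}\rho^j\big(g^r(j)+g^r(j-1)\big).
\]
The right hand side decays exponentially by $(\mathrm{II}_r)$. This proves $(\mathrm{II}_{r+1})$.
\end{proof}

\subsection{Proof of Proposition~\ref{radius}}\label{contra}
Apply (\ref{betti}) with $j=N+1$ to $Z=Y_{n_1}\otimes\dots\otimes Y_{n_r}$. Then average over $n_1,\dots,n_r$ in this order.

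Since $\Av_n\beta_j(Y_n)=\rho^j$, the left hand side becomes the coefficient of $x^{N+1}$ in $(1-\rho x)^{-r}$. By Lemma~\ref{vanish} we get
\[
\binom{r+N}{N+1}\rho^{N+1}\le\sum_{i=0}^{N}u_{N+1-i}\,f^r_i(\La).
\]
The left hand side is a polynomial in $r$ of degree $N+1$. The right hand side is $O(r^N)$ by (\ref{poly}). This is the required contradiction.\qed

\section{Consequences of finite category}\label{fin}

In this section we assume that $\cat B<\infty$.

\subsection{Decomposable derivations}

\begin{st}{Lemma}{decomp}
For all large $n$:

1. The map $\Phi_n(\fm)\to\Phi_n(\La)$ is surjective.

2. The map $\Phi_n(\fm^2)\to\Phi_n(\fm)$ is zero.
\end{st}

\begin{proof}
Consider the connecting map
\[
\partial:\Phi_{n+1}(\Q)\to\Phi_n(\fm/\fm^2)
\]
of the sequence $0\to\fm/\fm^2\to\La/\fm^2\to\Q\to0$. It sends $\ell\in(V^{n+1})^*=L_n$ to the contraction of the quadratic part of $d$ with $\ell$. Up to sign, this is the dual of $\ad\ell$.

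The center of $L$ is finite dimensional by (R3), so $\partial$ is injective for large $n$. Hence $\Phi_n(\La/\fm^2)\to\Phi_n(\Q)$ vanishes for large $n$, and so does $\Phi_n(\La)\to\Phi_n(\Q)$. This proves 1.

Let $F^jT$ be the image of $\Phi(\fm^j)$ in $T$. The commutator of derivations with values in $\fm^i$ and $\fm^j$ has values in $\fm^{i+j-1}$. For $2j>N$ the ideal $\fm^j$ lies in the acyclic ideal $J$, so $F^jT=0$.

By 1, there is $n_0\geq 1$ with $T_{\ge n_0}=F^1T_{\ge n_0}$. Thus $F^2T_{\ge n_0}$ is a nilpotent ideal of $T_{\ge n_0}$. The latter is the homotopy Lie algebra of a connected cover of $B$. By (R1) and (R3), $F^2T_n=0$ for large $n$.

For such $n$, let $x\in\Phi_n(\fm^2)$. Its image in $\Phi_n(\fm)$ dies in $\Phi_n(\La)$, so it comes from some $\ell\in\Phi_{n+1}(\Q)$. Its image in $\Phi_n(\fm/\fm^2)$ is zero and equals $\partial\ell$. Hence $\ell=0$, which proves 2.
\end{proof}

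\subsection{Perfect coefficients}

\begin{st}{Proposition}{split}
Let $Z$ be a finite minimal module with generators of degrees $a_1,\dots,a_s$. For all large $n$, depending on $Z$:

1. The map $\Phi_n(\fm^2Z)\to\Phi_n(\fm Z)$ is zero.

2. $\dim\Phi_n(Z)=t_{n+a_1}+\dots+t_{n+a_s}$.
\end{st}

\begin{proof}
We use induction on $s$. Write $Z=Z'\oplus\La e$ as a graded module, where $Z'$ is a minimal submodule and $de\in\fm Z'$. Let $D$ denote the differential on derivations.

1. Let $x$ be a cycle in $\Der_n(\La,\fm^2Z)$. By Lemma~\ref{decomp}(2), its image in $\Der(\La,\fm^2(Z/Z'))$ is the boundary of a derivation $y\cdot e$, where $y$ has values in $\fm$. Regard $y\cdot e$ as a derivation into $\fm Z$. Then
\[
D(y\cdot e)=(Dy)\cdot e\pm y\cdot de,
\]
and the last term has values in $\fm^2Z'$. So $x-D(y\cdot e)$ is a cycle with values in $\fm^2Z'$. By induction it is the boundary of a derivation into $\fm Z'$.

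2. By Lemma~\ref{decomp}(1), every class in $\Phi_n(Z/Z')$ is represented by $\theta\cdot e$, where $\theta$ is a cycle with values in $\fm$. The connecting map sends it to the class of $\pm\theta\cdot de$. This derivation has values in $\fm^2Z'$, so its class is zero by part 1 for $Z'$. Thus the long exact sequence breaks into short ones in high degrees.
\end{proof}

\subsection{Comparison with $E$}
For $m>N$ put $Z_m=\Hom_\La(K_{\le m},\La)$. This finite minimal module has $u_i$ generators in degree $-i$ for $0\le i\le m$.

Replacing $\La$ by $\La/J$, we see that $E^j=0$ for $j>N$, and that
\begin{equation}\label{restr}
E^j\to H^j(Z_m)\ \text{ is bijective for }j\ge N-m.
\end{equation}
For a subquotient $G$ of $E$ put $|G|_m=\sum_{j\ge N-m}\dim G^j\,\rho^{-j}$.

\begin{st}{Proposition}{density}
There is a constant $c$ such that for all $m>N$
\begin{align}
|F^2E|_m&\le c\,(S_m-S_{m-N}),\label{d1}\\
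S_m\cdot\limsup_{z\nearrow\rho}\frac{T(z)}{V(z)}&\le|E/F^2E|_m+c\,(S_m-S_{m-N}).\label{d2}
\end{align}
\end{st}

\begin{proof}
Choose cocycles $\varphi_\alpha:K\to\La$, of degrees $j_\alpha$, representing a basis of $E^{\ge N-m}$. We arrange that those with $\alpha$ in a subset $I$ take values in $\fm^2$ and represent a basis of $F^2E^{\ge N-m}$. The multiplication of $K$ defines maps of modules
\[
\psi_\alpha:K[-j_\alpha]\to Z_m,\qquad \psi_\alpha(a)(b)=\varphi_\alpha(ab).
\]
For $\alpha\in I$ the map $\psi_\alpha$ lands in $\fm^2Z_m$. By Proposition~\ref{split}(1), it then induces zero on $\Phi_n$ for large $n$.

Let $C_m$ be the cone of $\bigoplus\psi_\alpha$. By (\ref{restr}), its cohomology is $H^{<N-m}(Z_m)$. We have $\dim H^j(Z_m)\le\sum_{i\le m}u_ih_{j+i}$, and for $j<N-m$ only the terms with $i>m-N$ contribute. Hence
\begin{equation}\label{cone}
\sum_j\dim H^j(C_m)\rho^{-j}\le\Big(\sum_ah_a\rho^{-a}\Big)(S_m-S_{m-N}).
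\end{equation}

Now use the exact sequence
\[
\Phi_{n+1}(C_m)\to\bigoplus_\alpha(V^{n+j_\alpha})^*\to\Phi_n(Z_m)\to\Phi_n(C_m)
\]
together with Proposition~\ref{split}(2). For fixed $m$ and large $n$ they give
\[
\sum_{\alpha\in I}v_{n+j_\alpha}\le\dim\Phi_{n+1}(C_m),\qquad
\sum_{i\le m}u_it_{n-i}\le\sum_{\alpha\notin I}v_{n+j_\alpha}+\dim\Phi_n(C_m).
\]
Bound $\Phi(C_m)$ by (\ref{phibound}). Multiply by $z^n$, sum over large $n$, divide by $V(z)$, and let $z\nearrow\rho$. Since $V(\rho)=\infty$, finitely many terms do not affect the limit, and $\sum_nv_{n+j}z^n/V(z)\to\rho^{-j}$. With (\ref{cone}) this yields (\ref{d1}) and (\ref{d2}).
\end{proof}

\section{Proof of the main theorem}\label{pf}

\subsection{Submodules of $E$}
The Yoneda algebra $\mathcal U=\Ext_\La(\Q,\Q)$ is isomorphic to $H_*(\Omega X)\cong UL$, and $\mathcal U_i=\Ext^{-i}$ has dimension $u_i$. It acts on $E$ on the right, and $F^2E$ is a submodule. Submodules are understood to be graded. The lemmas of this subsection do not use the finiteness of $\cat B$.

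\begin{st}{Lemma}{ideal}
Let $a\in\mathcal U$ be homogeneous and nonzero. There is $c>0$ such that $\sum_{i\le m}\dim(a\,\mathcal U_i)\rho^i\ge cS_m$ for all $m$. The same holds for $\mathcal U_i\,a$.
\end{st}

\begin{proof}
Write $L=L'\oplus L''$ as a graded space, where $L'$ is finite dimensional and the leading Poincar\'e--Birkhoff--Witt term of $a$ lies in $\Sym L'$. Multiplication by this term is injective on $\Sym L''$. So $\dim a\,\mathcal U_i\ge\dim(\Sym L'')_i$, and likewise on the other side. Finally, $U(z)$ is the product of the Hilbert series of $\Sym L'$ and $\Sym L''$, and the first of these converges at $\rho<1$.
\end{proof}

\begin{st}{Lemma}{large}
Suppose $E/F^2E$ is infinite dimensional, and let $G$ be a nonzero submodule of $E$. Then there are $c>0$ and $p$ such that $|G|_m\ge cS_{m-p}$ for all large $m$.
\end{st}

\begin{proof}
For a module $Y$ put $\Tor(Y)=H(K\otimes_\La Y)$, a left $\mathcal U$-module. A class $\xi\in E$ induces a map $\xi_Y:\Tor(Y)\to H(Y)$, natural in $Y$. For any linear form $\lambda$ on $H(Y)$, the assignment $\xi\mapsto\lambda\xi_Y$ is a map of right $\mathcal U$-modules from $E$ to the graded dual $\Tor(Y)^*$.

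Fix a nonzero homogeneous $\xi\in G$. By (\ref{restr}) there is $m_0$ such that $\xi$ is nonzero in $H(Z_{m_0})$. Put $Z=Z_{m_0}$. Then $\xi_Z\ne0$, because it takes the inclusion $K_{\le m_0}\to K$, viewed as an element of $K\otimes Z$, to the restriction of $\xi$.

\smallskip
{\em Step 1.} Choose a cocycle $\eta:K\to\La$ of degree $j<-m_0$ whose class is not in $F^2E$. Let $a\in\mathcal U$ be the composite of $\eta$ with $\La\to\Q$. Since $\Ext^{<0}_\La(\La,\Q)=0$, we have $\mathcal U_{>0}\,a=0$. So $a=0$ by Lemma~\ref{ideal}. As $K$ is minimal, this means that $\eta$ takes values in $\fm$.

Hence the cone $C$ of $\eta:K[-j]\to\La$ is minimal. For $M=\Tor(C)^*$ we get, up to a shift in the first term, an exact sequence of right $\mathcal U$-modules
\[
0\to\mathcal U\to M\to\Q\to0.
\]

\smallskip
{\em Step 2. Every nonzero submodule of $M$ meets $\mathcal U$ nontrivially.} Otherwise there is a linear form $\mu$ on the generators of $C$ which equals $1$ on the generator $1\in\La$ and is killed by $\mathcal U_{>0}$.

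The push-outs of $0\to\fm/\fm^2\to\La/\fm^2\to\Q\to0$ along linear forms on $V$ are elements of $\mathcal U_{>0}$. They act on $\Tor(C)=C/\fm C$ through the linear part of the differential of $C$. So the $\La$-linear extension $\tilde\mu:C\to\La$ of $\mu$ has coboundary with values in $\fm^2$.

On the summand of $C$ coming from $K$, this coboundary is $\pm\eta$ plus a coboundary of $\Hom_\La(K,\La)$. Thus the class of $\eta$ lies in $F^2E$, contrary to its choice.

\smallskip
{\em Step 3.} The cohomology of $K[-j]\otimes Z$ lives in degrees $\le j$, and $Z$ lives in degrees $\ge-m_0>j$. So $H(Z)\to H(C\otimes Z)$ is injective. By naturality $\xi_{C\otimes Z}\ne0$. Hence some module map $E\to\Tor(C\otimes Z)^*$ is nonzero on $\xi$.

Filter $Z$ by adding one generator at a time. All modules involved are minimal, so $\Tor(C\otimes Z)^*$ acquires a finite filtration whose quotients are shifts of $M$. Therefore $\xi\,\mathcal U$ maps onto a nonzero submodule of a shift of $M$. By Step 2 this submodule contains a nonzero right ideal of $\mathcal U$. Lemma~\ref{ideal} now gives the estimate.
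\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By~\ref{elliptic} we may assume $\dim V=\infty$. Suppose that $X$ is not exceptional and that $\cat B<\infty$. We must prove (\ref{growth}).

\subsubsection{}
We first show that $E/F^2E$ is finite dimensional. If it is not, then $F^2E\ne0$, because $X$ is not exceptional. Lemma~\ref{large} and (\ref{d1}) then give $\varepsilon>0$ and $p\ge N$ such that
\[
S_m\ge S_{m-N}+\varepsilon S_{m-p}\ge(1+\varepsilon)S_{m-p}
\]
for all large $m$. This contradicts the subexponential growth of $S_m$ established in~\ref{sm}.

\subsubsection{}
Thus $|E/F^2E|_m$ is bounded, while $S_m\to\infty$. Subexponential growth also gives
\[
\liminf_m\,(S_m-S_{m-N})/S_m=0.
\]
Dividing (\ref{d2}) by $S_m$, we conclude that $T(z)/V(z)\to0$ as $z\nearrow\rho$. By Lemma~\ref{upper},
\begin{equation}\label{small}
T(z)=o\Big(\log\frac1{\rho-z}\Big).
\end{equation}

\subsubsection{}
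The series of rational homotopy ranks of $B$ is $zT(z)$. It has radius of convergence $\rho\in(0,1)$ by Proposition~\ref{radius}. If $\sum\dim H^n(B)z^n$ had a larger radius, Lemma~\ref{lower} applied to $B$ would contradict (\ref{small}).

So its radius is at most $\rho$, and this is (\ref{growth}).\qed

\section{Wedges}\label{wedge}

\subsection{}
A wedge may be exceptional, but the conclusion can be checked by hand. The following proposition completes the proof of Theorem~\ref{intro}.

\begin{st}{Proposition}{wedgeprop}
Let $X=X_1\vee X_2$, where $X_1$ and $X_2$ are finite and not rationally contractible. Then $\cat B=\infty$.
\end{st}

\begin{proof}
Let $\LL_1$, $\LL_2$ be the minimal Quillen models of $X_1$, $X_2$, and let $\LL=\LL_1*\LL_2$. The positive truncation of $\Der\LL$ is a Lie model of the total space $B_*$ of the universal fibration $X\to B_*\to B$ \cite{Ta,BM}.

If $\cat B$ is finite, then so is $\cat B_*$, by the product estimate for the category of a fibration \cite[\S30]{FHT}. Products of odd spheres and of spaces $K(\Q,2n)$ have unbounded category. So by (R1) it suffices to find infinitely many strictly commuting cycles of even degree in $\Der\LL$, of distinct positive degrees, which are nonzero in homology. The argument is the same for cycles of odd degree with square zero.

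Since $X_2$ is finite, it has a nonzero rational homotopy group of odd degree. Choose a cycle $y\in\LL_2$ of even degree with nonzero class. Let $w$ be a generator of $\LL_1$ of maximal degree. It occurs in the differential of no generator. All derivations below vanish on the generators other than $w$.

If $w$ is the only generator of $\LL_1$, put $\theta_j(w)=(\ad y)^jw$ for $j\ge1$. These are commuting cycles. They act nontrivially on $H(\LL)=\LL(w)*H(\LL_2)$, so they are not boundaries.

Otherwise, let $x\ne w$ be a generator of $\LL_1$ of minimal degree, and put $\theta_j(w)=(\ad y)^jx$ for large even $j$. These are cycles. They commute and have square zero, since their values do not involve $w$.

To see that they are not boundaries, write $U_i=U\LL_i$, with augmentation ideal $\bar U_i$. As a dg $U_1$-bimodule,
\[
U\LL=\bigoplus_{s\ge0}U_1\otimes(\bar U_2\otimes U_1)^{\otimes s}.
\]
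Let $\mu:U_1\to\Q$ be the coefficient of the generator $x$. It is a chain map by minimality. The class of $y^j$ is nonzero in $H(U_2)=UH(\LL_2)$, so there is a chain map $\lambda:\bar U_2\to\Q$ with $\lambda(y^j)=1$.

Define $\tau:U\LL\to\Q$ to vanish on the summands with $s\ne1$, and put
\[
\tau(a\otimes b\otimes a')=\pm\mu(a'a)\lambda(b)
\]
with the Koszul sign. Then $\tau$ kills commutators with $U_1$. It therefore induces a chain map $\Der\LL\to\Der(\LL_1,\Q)$, whose target has zero differential.

Only two terms of $(\ad y)^jx$ lie in the summand $s=1$, namely $y^jx$ and $xy^j$. Hence $\tau(\theta_j(w))=\pm2\ne0$, and $\theta_j$ is not a boundary.
\end{proof}

\end{document}
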